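# Linear-Memory Heuristic Search with a Linear Number of Expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative Budgeted Exponential Search (IBEX) finds an optimal solution with $O(n_*\log C^*)$ expansions, where $C^*$ is the optimal integer cost and $n_*$ is the number of nodes within that bound. We remove the logarithm for tree search. Given an upper bound $M$ on the depth of those nodes, a deterministic algorithm makes $O(n_*)$ expansions and stores $O(M)$ words, provided that costs have at most $M^{O(1)}$ bits. A randomized variant achieves the same bounds for arbitrary real costs. Without a depth bound, both keep linear memory and lose at most a factor logarithmic in the depth. We also settle the worst-case cost of the query model behind IBEX, which covers graph search as well: one algorithm with the weakest feedback matches, up to constants, a lower bound for the strongest.

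## 1 Introduction

An algorithm that is told the optimal cost $C^*$ can find an optimal path with one depth-first search, using $n_*$ expansions and memory linear in the depth. We ask two questions about the price of not knowing $C^*$.

The first concerns *tree search*. IDA\* [Korf, 1985] keeps the memory linear but may need $\Omega(n_*^2)$ expansions. IBEX [Helmert et al., 2019] reduces this to $O(n_*\log(C^*/\delta_{\min}))$, where $\delta_{\min}$ is the least gap between successive $f$-costs up to the first one above $C^*$. Bounds that do not depend on the costs come from selection in heap-ordered trees. Karp et al. [1986] obtain $n_*2^{O(\sqrt{\log n_*})}$ steps in polylogarithmic space. Borst et al. [2023] obtain $O(n_*\log^3 n_*)$ expected steps in logarithmic space, not counting the current position in the tree. They also prove a superlinear lower bound for exact selection in small space. We show that search needs no superlinear factor when the memory is proportional to the depth.

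The second concerns the *budgeted queries* through which IBEX treats tree and graph search together. With the weakest feedback, the bound of Helmert et al. has a second logarithmic factor, caused by dovetailing. We remove it and show that the first factor is unavoidable in that model. Our tree search algorithm therefore has to work outside the model.

IBEX pays for a full traversal at each step of its bisection. We instead cut the tree into pieces and let different pieces pay for different steps. Several ingredients are borrowed:

- The reduction from search to selection with a doubling target is due to Karp et al. [1986]. Pietracaprina et al. [2013] control the depth as well.
- Our pieces resemble the clans of Frederickson [1993].
- The argument that each round either does useful work or advances in depth comes from parallel branch-and-bound [Karp and Zhang, 1993].
- Gao et al. [1993] showed that the extrema of $k$ hidden $L$-bit integers can be found with $O(k+L)$ unary tests, and an approximate-median routine of this kind appears in arXiv:2612.46010. Lemma 4 is a variant, with a pairing step like that of the Boyer–Moore majority vote.

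## 2 Heuristic Search Problems

We are given an initial state, a successor function with nonnegative edge costs, a goal test and an admissible heuristic $h\ge0$. A *node* is a path from the initial state. It has cost $g$ and $f$-cost $g+h$, and its *key* $\kappa$ is the largest $f$-cost of any of its prefixes. By admissibility, the key of a goal node equals its cost. We assume that a solution exists and that $n_*=|\{v:\kappa(v)\le C^*\}|$ is finite.

**Binary form.** Sort the successors of each node by key, breaking ties in a fixed way. Let the two children of a node be its first successor and its next sibling. This gives a binary tree on the same nodes, in which keys never decrease downwards. From now on, depth refers to this tree, and an expansion produces both children using at most two successor calls.

Let $d_*$ be the largest depth of a node with key at most $C^*$. It is at most the branching factor times the corresponding depth in the original tree, which is the usual memory bound for IDA\*.

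**Records.** A node is stored as a *record*. This holds the state, cost and key of the node and of its predecessor on the path, its position among its siblings, and its depth. A record determines the records of the children. Different nodes may have equal records. A word of memory holds a state, a cost or a counter, so a record takes $O(1)$ words. We do not count the transient output of a successor call.

**Notation.** Logarithms are in base 2, and $\log^+x=\max\{0,\log x\}$.

## 3 Abstract View

Fix a depth limit $d\ge1$ and discard deeper nodes. All keys lie below a value $\top$, which is $2^\ell$ for $\ell$-bit keys and $\infty$ for real keys.

**Cells.** Procedures may *mark* records in a shared table, and they erase their marks on returning. The *cell* of a node $x$ consists of $x$ and the descendants reachable from $x$ without entering a node whose record is marked. A *forest* is a family of disjoint cells whose roots have marked records. Depth in a forest is measured from these roots.

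For a set $X$ of non-root nodes of a forest $F$, let $F-X$ be what remains of its cells when the records of $X$ are marked. Let $q_F(t)$ be the $t$-th smallest key in $F$, or $\top$ if $F$ has fewer than $t$ nodes.

A node is *seen* once its record has been generated in the current iteration of the main loop (Section 6). A set of nodes is *$N$-cleared up to $\theta$* if its nodes of key less than $\theta$ are all seen and have at most $N$ different records.

**Selectors.** A *$(D,\beta)$-selector* with *rate* $\rho$ and *slack* $\gamma$ takes a forest $F$ of at most $10\beta$ cells and a target $t\ge1$. It makes at most $\rho t$ expansions. It returns a threshold $\theta\le\top$ and a set $X$ of at most $\beta$ *exceptions*, which are nodes at depth at least $D\ge1$ in $F$, such that

- **(S1)** $\theta\ge q_F(t)$;
- **(S2)** $F-X$ is $\gamma t$-cleared up to $\theta$.

Each exception is reported with the input cell that contains it. We take $\rho,\gamma\ge1$. A *full selector* takes one cell and returns no exceptions.

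Best-first search is a selector with $\rho=\gamma=1$ and no exceptions, but it stores $O(t+\beta)$ records. A depth-first search that looks for $N$ nodes below a threshold needs at most $N$ expansions and $O(d)$ words.

**Summary of results.** Our aim is a full selector with constant rate and $O(d)$ words. The table lists the consequences. The quantity $Z$, defined in Section 7, is essentially $n_*\log(C^*/\delta(C^*))$, where $\delta(C^*)$ is the gap just above $C^*$.

| Setting | Helmert et al. | This paper |
|---|---|---|
| Tree search, depth bound given | $O(n_*\log(C^*/\delta_{\min}))$ | $O(n_*)$ |
| Tree search, no depth bound | $O(n_*\log(C^*/\delta_{\min}))$ | $O(n_*(1+\log^+(d_*/\log n_*)))$ |
| Extended feedback, graph search | $O(n_*\log(C^*/\delta_{\min}))$ | $O(Z)$ |
| Limited feedback | $O(Z\log Z)$ | $O(Z)$ |

**Overview.** Section 4 pushes the exceptions of a selector deeper at a constant loss in rate. Section 5 supplies a selector to start from. Section 6 gives the search algorithm, and Section 7 treats the query model.

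## 4 Lifting a Selector

Algorithm 1 divides its input into labelled cells. A label is a threshold up to which the cell has been cleared. *Splitting* at a node marks its record and makes the node the root of a new cell, which inherits the label of the cell that contained it.

The subroutine `cut`$(G,\theta,s,a)$ visits the first $4sa$ nodes of $G$ with key at most $\theta$ in depth-first order, or all of them if there are fewer. Call these nodes the *witnesses*. On leaving a witness, it assigns it weight one plus the weights of its visited, unchosen children. It *chooses* the witness if the weight is at least $s$ and the node is not a root. The chosen nodes are returned.

All weights are less than $2s$, and the chosen nodes account for disjoint sets of at least $s$ witnesses. So at most $4a$ nodes are chosen, and after splitting at them every cell has fewer than $2s$ of these witnesses.

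```
Algorithm 1: Lifting a (D,β)-selector

def lift(F, t):                      # at most 50β cells
  if t < mβ: return best_first(F, t)
  s = ceil(t/(mβ));  k = 10β;  S = 12sk
  label every cell of F with −∞
  repeat 16m times:
    W = the k cells of least label (all, if there are fewer)
    θ, X = selector(W, S)
    split at X;  R = W − X;  Y = the cells rooted in X
    split at cut(R, θ, s, k) ∪ cut(Y, θ, s, β)
    raise the label of each cell inside R to at least θ
    λ = min(⊤, the (5β+1)-st least label,
            the labels of cells rooted at depth < Dm in F)
    if λ is the largest so far:
      save (λ, roots of the cells with label < λ)
  return the saved pair
```

**Lemma 1.** *Let $m\ge2$. Given a $(D,\beta)$-selector with rate $\rho$ and slack $\gamma$, Algorithm 1 is a $(Dm,5\beta)$-selector with rate $O(\rho)$ and slack $O(\gamma)$. It uses $O(m\beta+d)$ further words. The constants are absolute.*

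*Proof.* Assume $t\ge m\beta$, so that $S\le240t/m$. Each round makes at most $(\rho+1)S$ expansions, which gives the rate. It creates at most $\beta+4\beta+4k=45\beta$ cells, which gives the memory bound. By the choice of $\lambda$, there are at most $5\beta$ exceptions and all have depth at least $Dm$.

*Proof of (S2).* Consider the moment when the output $(\lambda,X')$ is saved, and let $v\in F-X'$ have key less than $\lambda$. Let $y$ be the last node with a marked record on the path from the root of its input cell to $v$. Some current cell $P$ has a root with the same record as $y$, and this root is not in $X'$. Hence $P$ has label at least $\lambda$, and it contains a node with the same record as $v$.

Cells only shrink and labels are inherited. So $P$ lies inside the set $R$ of some round with $\theta\ge\lambda$, and the record of $v$ is among the at most $\gamma S$ records cleared in that round. The total over all rounds is at most $16m\gamma S=O(\gamma t)$.

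*Proof of (S1).* Let $\theta^*=q_F(t)$. Call a cell *live* if its label is less than $\theta^*$. A round is *productive* if $\theta<\theta^*$. Any other round is *crowded* if it starts with at least $k$ live cells, and *deepening* otherwise. Let $r_p,r_c,r_d$ count the rounds of each kind.

We first bound $r_p$. Marking a record can leave some nodes of $F$ in no cell, and we call these nodes *dropped*. Partition $F$ into the current cells and one singleton for each dropped node. Let $\mu(P)$ count the nodes of a part $P$ with key less than $\theta^*$, and put
$$\Phi=\sum_P\min\{\mu(P),2s\}<t .$$
The partition is only ever refined, so the contribution of the nodes of any part never decreases.

In a productive round $\theta<\top$, so by (S1) the forest $W$ has $12sk$ nodes of key at most $\theta<\theta^*$. After the split at $X$, at least $4sk$ of them are dropped, or lie in $R$, or lie in $Y$.

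- In the first case, the contribution of $W$ rises from at most $2sk$ to at least $4sk$.
- In the other cases, let $(G,a)$ be $(R,k)$ or $(Y,\beta)$ respectively. Before the second split, $G$ has at most $a$ cells and contributes at most $2sa$. Afterwards its $4sa$ witnesses lie in parts with fewer than $2s$ witnesses each, so it contributes at least $4sa$.

Thus $\Phi$ rises by at least $2s\beta\ge2t/m$, and $r_p\le m/2$.

Next we count live cells. There are at most $50\beta$ initially, and a productive round adds at most $45\beta$. After any other round, no cell inside $R$ is live, and $Y$ has been split into at most $5\beta$ cells. A crowded round processes $10\beta$ live cells, so it lowers the count by at least $5\beta$. A deepening round processes every live cell, so it leaves at most $5\beta$. Therefore $r_c\le10+9r_p+r_d$, and
$$16m=r_p+r_c+r_d\le10+5m+2r_d .$$
This gives $r_d\ge m$.

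A live cell can only arise from a live cell, and splitting never moves a root upwards. After a deepening round, each live cell lies in $Y$, so its root is at least $D$ levels below the root of the live cell it came from. Just after the $m$-th deepening round, there are therefore at most $5\beta$ live cells, all rooted at depth at least $Dm$. At that moment $\lambda\ge\theta^*$. ∎

## 5 Pivots

From now on put $m=\lceil\sqrt{d+1}\rceil$ and $\beta=4m$. Given an integer $s$ and a slack $\gamma$, call a cell $P$ *low at $\tau$* if $q_P(s)\le\tau$, and *clear at $\tau$* if it is $\gamma s$-cleared up to $\tau$. Being low is preserved when $\tau$ increases, and being clear is preserved when $\tau$ decreases.

A *pivot* for a set $I$ of cells is a threshold at which at least $|I|/8$ cells are low, together with a list of at least $|I|/8$ cells that are clear at it.

**Lemma 2.** *Suppose that for all $s$ and all $I$ with $\beta/2<|I|\le10\beta$, a pivot with slack $\gamma$ can be found with $\pi s$ expansions. Then there is a $(1,\beta)$-selector with rate $O(1+\pi/m)$ and slack $O(\gamma)$ that uses $O(\beta)$ further words.*

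*Proof.* If $t<\beta$, use best-first search. Otherwise set $s=\lceil16t/\beta\rceil\le17t/\beta$ and let $I$ contain all the cells. While $|I|>\beta/2$, find a pivot and remove the listed clear cells from $I$. This takes at most 23 pivots, because $20(7/8)^{23}<1$.

Return the least pivot as $\theta$, or $\top$ if no pivot was needed. The exceptions are the children in $F$ of the remaining roots, of which there are at most $\beta$.

If $\theta<\top$, then more than $\beta/16$ cells each have $s$ keys at most $\theta$, which gives (S1). The set $F-X$ is contained in the removed cells and the remaining roots. It is therefore $(10\beta\gamma s+\beta/2)$-cleared up to $\theta$, which gives (S2). ∎

**Corollary 3.** *Under the same hypothesis there is a full selector with rate $O(1+\pi/m)$ and slack $O(\gamma)$ that uses $O(d)$ further words.*

*Proof.* Apply Lemma 1 twice. This gives an $(m^2,25\beta)$-selector with $O(m^2+d)=O(d)$ further words. No node has depth $m^2>d$, so there are no exceptions. ∎

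We now obtain pivots for long keys from a selector for short keys. Each cell pays for one digit of the threshold.

**Lemma 4.** *Suppose there is a full selector for $\ell$-bit keys with rate $\rho$ and slack $\gamma$, and let $1\le j\le m$. Then the hypothesis of Lemma 2 holds for $j\ell$-bit keys, with slack $\gamma$, $\pi=O(m\rho)$ and $O(d)$ further words.*

*Proof.* We keep a stack of cells. The $i$-th cell from the bottom carries an integer interval $[a,b]$ of length $2^{(j-i)\ell}$, and it is clear at $a$ and low at $b$. Process each cell $P\in I$ once.

If the stack is empty, set $[a,b]=[0,\top]$ and go to step 3. Every cell is clear at $0$ and low at $\top$. Otherwise let $Q$ be the top cell and $[a,b]$ its interval.

1. Search $P$ for $s$ nodes of key at most $a$. If they exist, then $P$ is low at $a$ and $Q$ is clear at $a$. Pop $Q$ and pair it with $P$, with *separator* $a$.
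2. Otherwise search $P$ for $s$ nodes of key less than $b$. If there are fewer, then $P$ is clear at $b$ and $Q$ is low at $b$. Pop $Q$ and pair it with $P$, with separator $b$.
3. Otherwise $P$ is clear at $a$ and low at $b$. Put $\sigma=(b-a)/2^\ell$. Give each node the coarse key $\lfloor(\kappa-a)/\sigma\rfloor$, clamped to $[0,2^\ell-1]$. Run the selector on $P$ with these keys and target $s$, obtaining an integer $\theta$. Put $e=\min\{\theta,2^\ell-1\}$ and push $P$ with the interval $[a+e\sigma,\ a+(e+1)\sigma]$.

Coarse keys are a monotone function of keys, so the call in step 3 is valid. The pushed cell is clear at its left endpoint: this was already known if $e=0$, and follows from (S2) otherwise. It is low at its right endpoint: this was already known if $e=2^\ell-1$, and follows from (S1) otherwise.

When $b-a=1$, steps 1 and 2 look for the same nodes, so step 3 is not reached. The stack thus never holds more than $j<|I|/2$ cells, and at least $|I|/4$ disjoint pairs are formed.

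Let $\tau$ be a median of the separators. At least half of the pairs have separator at most $\tau$, and each of these contains a cell that is low at $\tau$. At least half have separator at least $\tau$, and each of these contains a known cell that is clear at $\tau$. So $\tau$ is a pivot. Each of the at most $40m$ cells costs at most $(\rho+2)s$ expansions. ∎

**Proposition 5.** *Fix an integer $c\ge1$. For $L$-bit keys with $L\le d^c$, there is a deterministic full selector with rate $O(1)$ that uses $O(d)$ words. The constants depend only on $c$.*

*Proof.* For one-bit keys, return $0$ if a search finds $t$ nodes of key $0$. Otherwise return $1$ if a second search finds $t$ nodes, and $\top=2$ if it does not. This is a full selector with rate 2 and slack 1.

Let $j=\lceil L^{1/(2c)}\rceil\le m$. Lemma 4 followed by Corollary 3 multiplies the key length by $j$. It multiplies the rate and slack by a constant and adds $O(d)$ words. After $2c$ applications the key length lies between $L$ and $4^cL$, so thresholds still fit in $O(1)$ words. ∎

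With randomization the length of the keys plays no role. The next proposition is proved in Appendix A.

**Proposition 6.** *For real keys there is a randomized full selector that is always correct, has expected rate $O(1)$ and uses $O(d)$ words. It only compares keys.*

## 6 Iterative Selection Search

Algorithm 2 calls a full selector on the root. It then doubles the target or the depth limit, choosing one that the call has shown to be too small. It also keeps track of two minima over the nodes seen, each of which is $\infty$ if there is no such node.

```
Algorithm 2: Iterative Selection Search

def ISS(M):
  t = 1
  d = max(M, ceil(L^(1/c)))          # d = M for real keys
  loop:
    θ = full_selector(root, t) with depth limit d
    u = least key of a goal node seen in this iteration
    w = least key of a node of depth d seen in this iteration
    if u ≤ min(θ, w):
      return a goal path found by DFS with cost limit u
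    if w ≤ θ: d = 2d
    else:     t = 2t
```

**Theorem 7.** *Fix an integer $c\ge1$ and suppose that keys are $L$-bit integers. For every integer $M\ge1$, Algorithm 2 is deterministic and returns an optimal solution. It uses $O(M+d_*+L^{1/c})$ words and*
$$O\!\left(n_*\Big(1+\log^+\frac{d_*}{\max\{M,\log n_*\}}\Big)\right)$$
*expansions. In particular, it makes $O(n_*)$ expansions if $M\ge d_*$. For real keys, its randomized version always returns an optimal solution, uses $O(M+d_*)$ words and meets the same expansion bound in expectation.*

*Proof.* Every node of key less than $\min\{\theta,w\}$ is seen. For nodes of depth at most $d$ this is (S2). A deeper one would have an ancestor of depth $d$ that is seen and has key less than $w$, which is impossible.

Hence either $u=C^*<\min\{\theta,w\}$, or $\min\{\theta,w\}\le C^*\le u$. So the algorithm returns only when $u=C^*$. The final search then takes $O(n_*)$ expansions and $O(d_*+1)$ words.

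If the algorithm does not return, then $\min\{\theta,w\}\le C^*$, and there are two cases.

- If $d$ is doubled, then $w\le C^*$, so $d\le d_*$.
- If $t$ is doubled, then $\theta\le C^*<\top$. By (S1), there are $t$ nodes of key at most $C^*$ and depth at most $d$. So $t\le n_*$ and $t<2^{d+1}$.

It follows that the algorithm halts, that $t\le2n_*$ throughout, and that $d$ never exceeds the larger of its initial value and $2d_*$. Propositions 5 and 6 now give the memory bounds.

An iteration with $t=2^i$ costs $O(2^i)$ expansions and has $d\ge\max\{M,i-1\}$. Let $J=\lceil\log n_*\rceil+1$, so that $i\le J$ and $\max\{M,i-1\}\ge\max\{M,J\}/(J-i+2)$. The number of iterations with $t=2^i$ is then at most
$$2+\log(J-i+2)+\log^+\frac{d_*}{\max\{M,J\}}.$$
Multiplying by $2^i$ and summing over $i\le J$ proves the bound. ∎

**Remark 8.** When the state space is a tree, certifying optimality requires expanding every node of key less than $C^*$. The bound $O(n_*)$ is therefore optimal up to a constant and ties at $C^*$. To attain it, one can set $M$ to a constant fraction of the available memory. This works whenever that memory exceeds $d_*+L^{1/c}$ by a suitable constant factor.

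**Remark 9.** Nodes whose $f$-cost needs more than $L$ bits can be discarded as long as $C^*<2^L$. If $L=O(\log n_*)$, the term $L^{1/c}$ is absorbed by $d_*$. The choice $M=1$ then gives the memory bound of IDA\*. It makes $O(n_*)$ expansions on exponential domains, where $d_*=O(\log n_*)$. For positive integer edge costs and bounded branching we have $d_*=O(C^*)$, so its bound is never worse than $O(n_*\log C^*)$.

## 7 Two-Pointer IBEX: Limited Feedback

We turn to the model of Helmert et al. [2019], to which they reduce both tree and graph search. There is a hidden sorted list $A$ of reals at least 1, with known minimum $C_{\min}$ and a distinguished element $C^*$. Let $n(C)$ count the entries at most $C$, and put $n_*=n(C^*)$.

A query $(C,b)$ costs $\min\{b,n(C)\}$. It *succeeds* if $C\ge C^*$ and $n(C)\le b$, and the aim is to make a successful query. Otherwise, *limited feedback* reports whether the budget was *sufficient*, meaning $n(C)\le b$, or *exceeded*.

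Let $C_{\rm crit}(b)$ be the least entry $v$ with $n(v)>b$, or $\infty$ if there is none. *Extended feedback* also reports the next entry above $C$ when the budget is sufficient, and some entry in $[C_{\rm crit}(b),C]$ when it is exceeded.

Exponential search [Bentley and Yao, 1976] with budget $b$ queries $C_{\min},2C_{\min},\dots$ until the budget is exceeded, and then bisects. For $b\ge n_*$, let $\Lambda(b)$ be the number of queries it makes up to its success. The doubling phase either succeeds or ends with an interval shorter than $C^*$. Until success, that interval contains $[C^*,C_{\rm crit}(b)]$. Hence
$$\Lambda(b)\le3+\log\frac{C^*}{C_{\min}}+\log^+\frac{C^*}{C_{\rm crit}(b)-C^*}.$$
Let $Z$ be $n_*$ times the right-hand side at $b=n_*$, where the last denominator is the gap $\delta(C^*)$.

Algorithm 3 searches with a small budget and uses one cost limit to check whether a large budget would have behaved in the same way. Either outcome rules out a budget.

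```
Algorithm 3: Two-Pointer IBEX

for K = 0, 1, 2, ...:
  i = 0;  j = K
  while i ≤ j:
    run a fresh exponential search with budget 2^i for 2^(K−j) queries
    if the budget was ever exceeded:
      H = least cost limit at which it was exceeded
      query (H, 2^r) for r = i+1, ..., j, stopping if one is sufficient
    if such a sufficient r was found: i = r
    else:                             j = j − 1
```

**Theorem 10.** *With limited feedback, Algorithm 3 succeeds at total cost at most $80\min_{b\ge n_*}b\Lambda(b)\le80Z$.*

*Proof.* Fix $b\ge n_*$ and let $k=\lceil\log b\rceil$. The searches with budgets $b$ and $2^k$ agree until a query has $b<n(C)\le2^k$, and such a query succeeds with budget $2^k$. So $\Lambda(2^k)\le\Lambda(b)$.

Put $K=k+\lceil\log\Lambda(b)\rceil$ and suppose that no query succeeds in iteration $K$. We show that $i\le k\le j$ holds throughout. This is a contradiction, since $j-i$ decreases in every pass.

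If $i$ is raised to $r$, then $(H,2^r)$ was sufficient without succeeding, so $H<C^*$. Also $(H,2^{r-1})$ was exceeded. Hence $2^{r-1}<n(H)\le n_*\le2^k$, and $r\le k$.

If $j$ is lowered, then budget $2^j$ would give the same answer to every query of the run. Indeed, the sufficient queries have $C<C^*$ and remain sufficient, and the exceeded ones have $n(C)\ge n(H)>2^j$. So the search with budget $2^j$ does not succeed within $2^{K-j}$ queries, and $j\ne k$.

It remains to bound the cost of an iteration $K$. A run costs at most $2^{K-(j-i)}$, so all runs together cost less than $2^{K+1}$. The checks cost at most $2^{r+1}$ when $i$ is raised to $r$, and at most $2^{j+1}$ when $j$ is lowered. Each kind sums to less than $2^{K+2}$. Iterations $0,\dots,K$ therefore cost less than $20\cdot2^K\le80b\Lambda(b)$. ∎

The remaining logarithm cannot be removed in this model, even with extended feedback. The proof is in Appendix B.

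**Theorem 11.** *For all integers $N\ge L\ge1$ there is a distribution on integer lists with $n_*\le3N$, $2^L\le C^*<2^{L+1}$ and $\delta(C^*)=1$ on which every algorithm with extended feedback has expected cost at least $NL/3$. This includes randomized algorithms.*

## 8 Conclusion

Optimal tree search is possible with $O(n_*)$ expansions and memory linear in a given depth bound. Budgeted queries alone cannot achieve this: their worst-case cost for integer lists is $\Theta(n_*\log C^*)$ when $n_*\ge\log C^*$.

The constants in Theorem 7 are very large, and we have run no experiments. Two theoretical questions remain. We have not obtained $O(n_*)$ expansions together with $O(d_*)$ memory when $d_*$ is both unknown and much larger than $\log n_*$. For graph search, we do not know whether leaving the query model can remove the logarithm in Theorem 10.

## A Proof of Proposition 6

Lemmas 1 and 2 also hold for expected rates, because they bound the number and size of their calls deterministically. Suppose first that distinct nodes have distinct records.

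**A selector with rate $O(d)$ and slack 2.** Let $P_i$ be the input cell restricted to depth at most $i$. We maintain $\theta\ge q_{P_i}(t)$ such that at most $2t$ nodes of $P_i$ have key less than $\theta$. For $i=0$, take $\theta=\infty$.

To pass to $i+1$, let $U$ be the set of nodes of $P_{i+1}$ with key less than $\theta$. Then $|U|\le4t+1$, and one depth-first search enumerates $U$. If $|U|\le2t$, keep $\theta$. Otherwise draw a uniform node of $U$. Accept its key $y$ as the new $\theta$ if $U$ has at least $t$ keys at most $y$ and at most $2t$ keys less than $y$, and redraw if not.

The nodes of ranks $t,\dots,2t$ are accepted, so each draw is accepted with probability at least $1/4$. Each level thus costs $O(t)$ expected expansions.

**Random pivots.** Take a full selector with rate $\rho$ and integer slack $\gamma$. Run it with target $s$ on a uniformly random $P\in I$. As records are distinct, its output $\tau$ satisfies $q_P(s)\le\tau\le q_P(\gamma s+1)$.

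Test whether each cell is low at $\tau$, and try to clear it with a search of budget $\gamma s+1$. Repeat with a new $P$ until these tests confirm a pivot.

Order the cells once by increasing $q(s)$ and once by decreasing $q(\gamma s+1)$. With probability at least $1/2$, the cell $P$ is among the first $\lfloor|I|/4\rfloor$ in neither order. In that case the first $\lfloor|I|/4\rfloor+1$ cells of the first order are low at $\tau$, and those of the second order are cleared. Hence $\pi=O(\rho+m\gamma)$.

Corollary 3 now gives a full selector with rate $O(\gamma+\rho/m)$ and slack $O(\gamma)$. Two applications take the rate from $O(d)$ to $O(\sqrt d)$ and then to a constant $\rho_0$.

**Equal records.** We add a fingerprint to each record, following Karp and Rabin [1987]. Let $N=\lceil4\rho_0t\rceil$, take a prime $p=\Theta(dN^2)$ with $p\ge4d(2N+1)^2$, and draw $z$ uniformly modulo $p$. The root has fingerprint $0$. The children of a node with fingerprint $\phi$ have fingerprints $z\phi+1$ and $z\phi+2$ modulo $p$. Distinct nodes correspond to distinct polynomials in $z$ of degree less than $d$, so they collide with probability at most $d/p$.

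Consider the ideal run in which records contain whole paths. It is independent of $z$, and it finishes within $N$ expansions with probability at least $3/4$. With probability at least $3/4$, no two of the at most $2N+1$ nodes it generates in that time collide, and then the real run is identical to it.

We therefore abort after $N$ expansions and restart with fresh randomness, which takes at most two attempts in expectation. Any run that finishes is correct, because distinctness of records was used only to bound the probability of finding a pivot. ∎

## B Proof of Theorem 11

Let $C^*=x$ be a uniform integer in $[2^L,2^{L+1})$, and let $x_i$ be $x$ with its last $L-i$ bits set to zero. The list consists of $N$ ones, the entries $x_0,\dots,x_L$, and $NL$ copies of each integer in $(x,2^{L+1}]$. Thus $n_*=N+L+1$ and $\delta(C^*)=1$. When the budget is exceeded, the oracle reports $1$ if $b<N$, and otherwise the largest entry at most $C$.

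By averaging, it suffices to consider deterministic algorithms. A query with $b<N$ gives no information. Call the other queries *large*; each costs at least $N$. Call a query *expensive* if $C\ge x+1$ and $b\ge NL$; it costs at least $NL$. Stop the algorithm at its first successful or expensive query.

After each large query with $2^L\le C<2^{L+1}$, reveal the bits of $x$ from the top down to the first one that differs from $\lfloor C\rfloor$, or all of them if none differs. If $\lfloor C\rfloor<x$, these bits determine the entries $x_i\le C$ and the next entry. If $\lfloor C\rfloor>x$ and the query is not expensive, then the budget is exceeded and the reported entry is $\lfloor C\rfloor$. For $C$ outside this range, the answer to a query that is not expensive does not depend on $x$.

The answers are thus determined by the revealed bits, and the other bits remain uniform. So each large query reveals at most two new bits in expectation.

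Let $Q$ be the number of large queries, $B$ the number of the $L$ random bits that are revealed, and $T$ the total cost. Then $\mathbb E B\le2\,\mathbb E Q\le2\,\mathbb E T/N$. A successful query that is not expensive has $\lfloor C\rfloor=x$, so it reveals all $L$ bits. Hence
$$L\le\mathbb E B+L\Pr[\text{the last query is expensive}]\le3\,\mathbb E T/N .\qquad∎$$
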